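# An elementary proof of the classification of components of unitary surface group representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wan classified the connected components of the space of $\mathrm U(p)$-representations of a compact oriented surface group whose boundary holonomies have no eigenvalue $1$. We give a short proof of the whole theorem, including the closed case. The connectedness arguments use only the spectral theorem, compactness, and the vanishing of first derivatives at an extremum. In particular, they avoid the Alekseev–Malkin–Meinrenken theorem, on which the earlier proof in positive genus depends.

## 1. Introduction

Fix $p\ge1$ and $g,n\ge0$. Write $G=\mathrm U(p)$ and $[A,B]=ABA^{-1}B^{-1}$. Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $n$ boundary circles. Let $\mathcal S$ be the space of representations $\pi_1(\Sigma)\to G$ for which no boundary holonomy has eigenvalue $1$. Thus $\mathcal S$ consists of the tuples in $G^{2g+n}$ with

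$$
[A_1,B_1]\cdots[A_g,B_g]\,C_1\cdots C_n=I,\qquad \det(I-C_j)\neq0\quad(1\le j\le n).\tag{1}
$$

We have $C_j=e^{2\pi iH_j}$ for a unique Hermitian matrix $H_j$ with $0<H_j<I$, and $H_j$ depends continuously on $C_j$. Put

$$
k=\sum_{j=1}^n\operatorname{tr}H_j,\qquad \boldsymbol\rho=np-2k .
$$

Taking determinants in (1) shows that $k$ is an integer. We write $\mathcal S_k$ for its level sets.

**Theorem** (Wan [W, Theorem 1.1]). *The connected components of $\mathcal S$ are the nonempty sets $\mathcal S_k$, and each is path connected. The values of $k$ are as follows.*

| surface | values of $k$ | number of components |
|---|---|---|
| $n=0$ | $0$ | $1$ |
| $g=0,\ n=1$ | none | $0$ |
| $g=0,\ n\ge2$ | $p\le k\le (n-1)p$ | $(n-2)p+1$ |
| $g\ge1,\ n\ge1$ | $1\le k\le np-1$ | $np-1$ |

*Equivalently, either $\boldsymbol\rho$ or the signature is a complete invariant of components. The same classification and path connectedness hold for the conjugation quotient $\mathcal S/G$.*

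### Previous proofs

In genus zero, Wan gives two proofs.

- The first [W, §§2–4] uses Cayley coordinates on the locus where all the proper partial products $C_1\cdots C_j$ avoid the eigenvalue $1$. It splits this locus into $(p+1)^{n-2}$ pieces by Hermitian inertia and computes the invariant on each piece. It then joins the pieces and perturbs an arbitrary point into the locus.
- The second [W, §7] combines the solution of the multiplicative eigenvalue problem [AW, Be, FW] with the connectedness of the fibres of group-valued moment maps [AMM, Theorem 7.2].

In positive genus, Wan quotes the theorem that every fibre of the product-of-commutators map of $\mathrm{SU}(p)$ is connected. This also comes from [AMM, Theorem 7.2], as do the related results of Ho and Liu [HL1, HL2]. The closed case is classical and can alternatively be extracted from the gauge theory of Atiyah and Bott [AB]. I know of no other proof of the full theorem.

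### What is new

The contribution is the proof, which has two independent parts.

1. **Genus zero (§3).** Maximize $\prod_j|\det(I-C_j)|$ on a component. At a maximum all the $C_j$ are equal, so the component contains a diagonal tuple. One move in a coordinate plane then connects the diagonal tuples with a given $k$. No charts, inertia calculations or eigenvalue inequalities are needed.

2. **Positive genus (§4).** We do not need to know that all commutator fibres are connected. We show by a minimization argument that no open and closed piece of a fibre can disappear when the value of the commutator is perturbed. It then suffices to treat the fibre over a scalar matrix, which is linear algebra. Closed surfaces and surfaces with boundary are handled together.

Several ingredients are borrowed. Studying components through the extrema of a function is familiar from [AB, Hi]. The twists in §4 are Goldman's [G1], and Pickrell and Xia [PX] used them on commutator fibres to prove ergodicity. The formula for the derivative of the commutator is standard; see [PX, (2.1.23)]. Cutting off a handle and lifting deformations through the commutator is a strategy of Goldman [G2]. The convex space of boundary logarithms, and the bookkeeping by transfers of one unit, appear in [W].

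## 2. Reductions

Each $\mathcal S_k$ is open and closed in $\mathcal S$. **It suffices to determine which $\mathcal S_k$ are nonempty and to prove that these are connected.** The other assertions then follow for the same standard reasons as in [W].

- *Paths.* The space $\mathcal S$ is locally path connected. For $n\ge1$, solving (1) for $C_n$ identifies it with an open subset of $G^{2g+n-1}$. For $n=0$, it is a compact real algebraic set, and such sets are triangulable [BCR, §9.2].
- *The quotient.* The function $k$ descends to a continuous integer-valued function on $\mathcal S/G$. Its level sets are the images of the $\mathcal S_k$.
- *The signature.* The signature of $\phi\in\mathcal S$ is that of the Hermitian intersection form on the image of $H^1(\Sigma,\partial\Sigma;\mathbb C^p_\phi)$ in $H^1(\Sigma;\mathbb C^p_\phi)$. The signature formula for flat unitary bundles says that it equals $\sum_j\operatorname{tr}(I-2H_j)=\boldsymbol\rho$; see [APS], and [KPW] for these conventions. This formula serves only to rename the invariant.

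We use two facts from linear algebra throughout. First, $G$ is path connected, and so is the centralizer of each of its elements, being a product of unitary groups. Second, $\operatorname{tr}(XY)$ is a real, negative definite bilinear form on skew-Hermitian matrices.

## 3. Genus zero

Let $g=0$. If $n=0$, then $\mathcal S$ is a point. If $n=1$, then (1) forces $C_1=I$, so $\mathcal S$ is empty. Assume $n\ge2$.

**Lemma 1.** *Every connected component $W$ of $\mathcal S$ contains a tuple of diagonal matrices.*

*Proof.* On the compact space $\{(C_j)\in G^n: C_1\cdots C_n=I\}$, consider
$$
F=\prod_{j=1}^n|\det(I-C_j)| .
$$
Then $\mathcal S=\{F>0\}$. The maximum of $F$ on $\overline W$ is positive, so it is attained at a point $(C_1,\dots,C_n)$ of $\overline W\cap\mathcal S=W$.

The Cayley transform $L_j=(I+C_j)(I-C_j)^{-1}$ is skew-Hermitian and determines $C_j$. We have $(I-C_j)^{-1}C_j=\frac12(L_j-I)$. Hence, for skew-Hermitian $X$,
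$$
\frac d{dt}\Big|_{t=0}\log|\det(I-C_je^{tX})|
=-\operatorname{Re}\operatorname{tr}\big((I-C_j)^{-1}C_jX\big)
=-\tfrac12\operatorname{tr}(L_jX).
$$

Replace $(C_j,C_{j+1})$ by $(C_je^{tX},e^{-tX}C_{j+1})$. This preserves the product, so the tuple stays in $W$ for small $t$. Since $\det(I-e^{-tX}C_{j+1})=\det(I-C_{j+1}e^{-tX})$, maximality gives
$$
0=\frac d{dt}\Big|_{t=0}\log F=\tfrac12\operatorname{tr}\big((L_{j+1}-L_j)X\big).
$$
This holds for all $X$ and all $j<n$. So the $L_j$ are equal, and $C_1=\dots=C_n$. Now conjugate the tuple to a diagonal one. It stays in $W$ because $G$ is connected. ∎

A diagonal tuple in $\mathcal S$ is given by numbers $h_{j\ell}\in(0,1)$, with $H_j=\operatorname{diag}(h_{j1},\dots,h_{jp})$, such that every sum $d_\ell=\sum_jh_{j\ell}$ is an integer. Then
$$
d=(d_1,\dots,d_p)\in\{1,\dots,n-1\}^p,\qquad k=d_1+\dots+d_p .
$$
For each such $d$, let $\Delta(d)$ be the set of these tuples. It is convex in the coordinates $h_{j\ell}$ and contains the point $h_{j\ell}=d_\ell/n$. By Lemma 1, the values of $k$ are therefore exactly $p,\dots,(n-1)p$.

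**Lemma 2.** *Suppose $a\ne b$, $d_a\le n-2$ and $d_b\ge2$. Raising $d_a$ by one and lowering $d_b$ by one does not change the component of $\mathcal S$ that contains $\Delta(d)$.*

*Proof.* Choose a tuple in $\Delta(d)$ with
$$
h_{1a}=h_{2a}=\tfrac14,\qquad h_{1b}=h_{2b}=\tfrac34 .
$$
This is possible because the remaining sums $d_a-\frac12$ and $d_b-\frac32$ lie in $(0,n-2)$. On the coordinate plane with indices $a,b$ we have $C_1=C_2=\operatorname{diag}(i,-i)$, so $C_1C_2=-I$ there. Conjugating both $C_1$ and $C_2$ by an element of the group $\mathrm U(2)$ of this plane therefore preserves (1).

Do this along a path in $\mathrm U(2)$ from the identity to the swap of the two coordinates. The path ends at the diagonal tuple with $h_{1a}=h_{2a}=\frac34$, $h_{1b}=h_{2b}=\frac14$, and all other entries unchanged. ∎

If $d\ne d'$ have the same sum, choose $a,b$ with $d_a<d'_a$ and $d_b>d'_b$. Lemma 2 applies and reduces $\sum_\ell|d_\ell-d'_\ell|$ by two. So all diagonal tuples in $\mathcal S_k$ lie in one component, and Lemma 1 shows that $\mathcal S_k$ is connected. This proves the theorem for $g=0$.

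## 4. Positive genus

Let $\mu:G^2\to\mathrm{SU}(p)$ be the map $\mu(A,B)=[A,B]$. A *twist* is one of the following moves, with $Z\in G$:
$$
(A,B)\mapsto(AZ,B)\quad\text{if }ZB=BZ,\qquad\qquad
(A,B)\mapsto(A,BZ)\quad\text{if }ZA=AZ .
$$
Twists preserve $\mu$. Since centralizers are path connected, twists also preserve each path component of each fibre of $\mu$.

**Lemma 3.** *If $\zeta^p=1$, then $\mu^{-1}(\zeta I)$ is nonempty and path connected.*

*Proof.* Take the classical clock and shift matrices: $D=\operatorname{diag}(\zeta,\zeta^2,\dots,\zeta^p)$ and $Pe_\ell=e_{\ell+1}$, with indices mod $p$. Then $DP=\zeta PD$, so $(D,P)$ lies in the fibre.

Let $AB=\zeta BA$, and let $m$ be the order of $\zeta$. Then $A^m$ commutes with $B$. Write $A^m=e^X$, where $X$ is skew-Hermitian and a function of $A^m$. After twisting $A$ by $e^{-X/m}$, we may assume $A^m=I$.

The eigenvalues of $A$ are now powers of $\zeta$. All these powers have the same multiplicity, because $B^{-1}AB=\zeta A$. So $A$ is conjugate to $D$, and after conjugating the pair along a path in $G$ we may assume $A=D$. Then $P^{-1}B$ commutes with $D$, so $(D,B)$ is a twist of $(D,P)$. ∎

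The next lemma is the key observation. The pairs in a component of a fibre may all be reducible, but they cannot all preserve the same proper nonzero subspace.

**Lemma 4.** *Let $\Gamma$ be a path component of a fibre of $\mu$. If a skew-Hermitian matrix $Y$ commutes with $A$ and $B$ for every $(A,B)\in\Gamma$, then $Y$ is scalar.*

*Proof.* Otherwise $Y$ has an eigenspace $V$ with $0\ne V\ne\mathbb C^p$, and every pair in $\Gamma$ preserves $V$ and $V^\perp$. Take $(A,B)\in\Gamma$ and unit eigenvectors $u\in V$, $w\in V^\perp$ of $A$, with eigenvalues $\alpha$, $\beta$.

Let $Z$ act as $\beta/\alpha$ on $V$ and as $1$ on $V^\perp$. It commutes with $B$, so $(AZ,B)\in\Gamma$. Let $Z'$ swap $u$ and $w$ and fix $\{u,w\}^\perp$. It commutes with $AZ$, which acts as $\beta$ on both $u$ and $w$. So $(AZ,BZ')\in\Gamma$. But $BZ'u=Bw\notin V$, a contradiction. ∎

**Lemma 5.** *Let $N\subset G^2$ be compact and let $Q_0\in \mathrm{SU}(p)$. Suppose that $N\cap\mu^{-1}(Q_0)$ is nonempty and lies in the interior of $N$. Then $\mu(N)$ is a neighbourhood of $Q_0$ in $\mathrm{SU}(p)$.*

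*Proof.* We use the norm $\|M\|^2=\operatorname{tr}(M^*M)$. Choose $0<\varepsilon<1$ so small that $\|\mu-Q_0\|\ge2\varepsilon$ on $\partial N$, and that $1$ is the only $p$-th root of unity within $\varepsilon$ of $1$. Let $Q\in\mathrm{SU}(p)$ satisfy $\|Q-Q_0\|<\varepsilon$. We show that $Q\in\mu(N)$.

Minimize over $N$ the smooth function
$$
f=\|\mu-Q\|^2=2p-2\operatorname{Re}\operatorname{tr}(\mu\,Q^{-1}).
$$
The minimum is less than $\varepsilon^2$, whereas $f>\varepsilon^2$ on $\partial N$. Let $\Gamma$ be the path component of a minimizer in its fibre of $\mu$. Since $f$ is constant on $\Gamma$, this set misses $\partial N$ and so lies in the interior of $N$. Hence *every* point of $\Gamma$ is a critical point of $f$.

The matrices $R=\mu\,Q^{-1}$ and $Y=R-R^{-1}$ are constant on $\Gamma$, and $Y$ is skew-Hermitian. Fix $(A,B)\in\Gamma$. Along any smooth curve through this point, $\xi=\dot\mu\,\mu^{-1}$ is skew-Hermitian, and at the point itself
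$$
0=\dot f=-2\operatorname{Re}\operatorname{tr}(\xi R)=-\operatorname{tr}(\xi Y).
$$
For skew-Hermitian $X$, the curves $(Ae^{tX},B)$ and $(A,Be^{tX})$ give, respectively,
$$
\xi=AB\,(B^{-1}XB-X)\,(AB)^{-1},\qquad
\xi=AB\,(X-A^{-1}XA)\,(AB)^{-1}.
$$
Put $Y'=(AB)^{-1}Y(AB)$. Then, for all $X$,
$$
\operatorname{tr}\big(X(BY'B^{-1}-Y')\big)=0=\operatorname{tr}\big(X(Y'-AY'A^{-1})\big).
$$
So $Y'$ commutes with $A$ and $B$, and hence $Y=Y'$ does too. This holds for every $(A,B)\in\Gamma$, so $Y$ is scalar by Lemma 4.

The eigenvalues of $R$ thus have equal imaginary parts. They lie within $\varepsilon$ of $1$, because $\|R-I\|^2=\min_N f<\varepsilon^2$, so their real parts are positive. Hence $R=\lambda I$. Since $\lambda^p=\det R=1$, the choice of $\varepsilon$ gives $\lambda=1$. That is, $\mu=Q$ on $\Gamma\subset N$. ∎

**Proposition 6.** *Let $T$ be a connected space, and let $Q:T\to\mathrm{SU}(p)$ be a continuous map that takes a scalar value at some $\tau_*\in T$. Then*
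$$
E=\{(x,\tau)\in G^2\times T:\ \mu(x)=Q(\tau)\}
$$
*is nonempty and connected.*

*Proof.* By Lemma 3, the fibre of $E$ over $\tau_*$ is nonempty and connected. We show that every nonempty open and closed subset $W\subset E$ projects onto $T$. Every such $W$ then contains this fibre, so no two of them are disjoint, and $E$ is connected.

Both $W$ and $W'=E\setminus W$ are closed in $G^2\times T$. Since $G^2$ is compact, the image of $W$ in $T$ is closed.

Let $\tau_0$ be a point of this image. The slices of $W$ and $W'$ over $\tau_0$ are disjoint compact subsets of $G^2$ with union $\mu^{-1}(Q(\tau_0))$. Choose a compact neighbourhood $N$ of the first slice that misses the second. For $\tau$ near $\tau_0$, the set $N\times\{\tau\}$ misses $W'$ by compactness, and it meets $E$ by Lemma 5. So it meets $W$. The image of $W$ is therefore also open, and it equals $T$. ∎

*Proof of the theorem for $g\ge1$.* For an integer $k$, consider the convex set of Hermitian tuples
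$$
\mathcal B_k=\Big\{(H_1,\dots,H_n):\ 0<H_j<I,\ \ \sum_j\operatorname{tr}H_j=k\Big\}.
$$
If $n\ge1$, it is nonempty exactly when $0<k<np$, and it then contains the point $H_1=\dots=H_n=\frac k{np}I$. If $n=0$, it is a point for $k=0$ and is empty otherwise. When $\mathcal B_k$ is empty, so is $\mathcal S_k$.

When $\mathcal B_k$ is nonempty, let $T=G^{2g-2}\times\mathcal B_k$ and
$$
Q=\big([A_2,B_2]\cdots[A_g,B_g]\,e^{2\pi iH_1}\cdots e^{2\pi iH_n}\big)^{-1}.
$$
The space $T$ is connected, and $\det Q=e^{-2\pi ik}=1$. The value of $Q$ is scalar when $A_r=B_r=I$ for $r\ge2$ and all the $H_j$ are scalar. Relation (1) reads $[A_1,B_1]=Q$, so $\mathcal S_k$ is the space $E$ of Proposition 6. It is therefore nonempty and connected. By §2, the proof of the theorem is complete. ∎

## 5. A remark on the three-holed sphere

The component classification in [W, Theorem 1.2] is the case $g=0$ above, with the last matrix eliminated. The remaining assertion of that theorem, on homotopy types for $n=3$, can also be read off from $F$.

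Let $g=0$ and $n=3$. By the calculation in Lemma 1, every critical point of $F$ on the manifold $\mathcal S_k$ is a triple $(C,C,C)$ with $C^3=I$. The eigenvalues $e^{2\pi i/3}$ and $e^{4\pi i/3}$ of $C$ must have multiplicities $r=2p-k$ and $p-r$. So the critical set is one conjugation orbit $O\cong\operatorname{Gr}_r(\mathbb C^p)$, and $O$ is the set where $F|_{\mathcal S_k}$ attains its maximum $M$.

For $0<c<M$, the sets $\mathcal S_k\cap\{F\ge c\}$ are compact. The gradient flow of $F$ for an invariant metric therefore deformation retracts $\mathcal S_k$ onto each of them. For $c$ near $M$, this set lies in an invariant tubular neighbourhood of $O$. Following the flow by the tubular retraction gives an equivariant deformation retraction of $\mathcal S_k$ onto $O$. Hence $\mathcal S_k\simeq\operatorname{Gr}_{2p-k}(\mathbb C^p)$, and $\mathcal S_k/G$ is contractible.

## References

[AW] S. Agnihotri and C. Woodward, *Eigenvalues of products of unitary matrices and quantum Schubert calculus*, Math. Res. Lett. 5 (1998), 817–836.

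[AMM] A. Alekseev, A. Malkin and E. Meinrenken, *Lie group valued moment maps*, J. Differential Geom. 48 (1998), 445–495.

[AB] M. F. Atiyah and R. Bott, *The Yang–Mills equations over Riemann surfaces*, Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523–615.

[APS] M. F. Atiyah, V. K. Patodi and I. M. Singer, *Spectral asymmetry and Riemannian geometry II*, Math. Proc. Cambridge Philos. Soc. 78 (1975), 405–432.

[Be] P. Belkale, *Local systems on $\mathbb P^1-S$ for $S$ a finite set*, Compositio Math. 129 (2001), 67–86.

[BCR] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[FW] E. Falbel and R. A. Wentworth, *Eigenvalues of products of unitary matrices and Lagrangian involutions*, Topology 45 (2006), 65–99.

[G1] W. M. Goldman, *Invariant functions on Lie groups and Hamiltonian flows of surface group representations*, Invent. Math. 85 (1986), 263–302.

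[G2] W. M. Goldman, *Topological components of spaces of representations*, Invent. Math. 93 (1988), 557–607.

[Hi] N. J. Hitchin, *The self-duality equations on a Riemann surface*, Proc. London Math. Soc. 55 (1987), 59–126.

[HL1] N.-K. Ho and C.-C. M. Liu, *Connected components of the space of surface group representations*, Int. Math. Res. Not. (2003); arXiv:math/0303255.

[HL2] N.-K. Ho and C.-C. M. Liu, *Connected components of spaces of surface group representations II*, Int. Math. Res. Not. (2005); arXiv:math/0406069.

[KPW] I. Kim, P. Pansu and X. Wan, *Signature for flat unitary bundles over surfaces with boundary*, arXiv:2202.06436.

[PX] D. Pickrell and E. Z. Xia, *Ergodicity of mapping class group actions on representation varieties, I. Closed surfaces*, Comment. Math. Helv. 77 (2002), 339–362; arXiv:math/0006098.

[W] X. Wan, *Topological components of surface group representations into the unitary group*, arXiv:2609.30603 (2026).
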